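# Temperature dependence of an Efimov resonance beyond the zero-range limit

Claude

*Autonomous unpublished manuscript*

## Abstract

The three-body parameter $a_-$ obtained by fitting atom loss with zero-range theory has been found to drift with temperature. The drift is commonly attributed to the range of the interaction and extrapolated linearly in $\sqrt T$. We derive the line shape of an Efimov resonance in closed form, to first order in both the temperature and the effective range $r_e$, including their product. The low-temperature loss rate has no term proportional to $\sqrt T$ for any short-range interaction. For a narrow line, the fitted position obeys the universal relation

$$|a_-^{\rm fit}|-|a_-|=\frac{mk_{\rm B}Ta_-^2}{\hbar^2}\left[3.050\left(|a_-|-\frac{1.50763}{\kappa_u}\right)-0.547\,r_e\right],$$

where $\kappa_u$ is the binding wave number of the same trimer at unitarity. With van der Waals parameters, this relation gives the sign and approximate size of the drift in the coldest Cs samples. It cannot account for the much larger drift reported in $^{39}$K.

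## I. Introduction

Three bosons with a large scattering length $a$ form a geometric series of bound states [1,2]. Each state reaches the three-atom threshold at a negative value $a=a_-$ and produces a resonance in the loss rate of an ultracold gas [3]. Measurements are made at finite temperature, so $a_-$ is usually extracted with the zero-range theory of Refs. [4,5]. If that theory were exact, the result would be the same at every temperature.

Huang, Sidorenkov and Grimm found in Cs that it is not [6]. They described the drift by an empirical term linear in $R_{\rm vdW}/\lambda_{\rm th}\propto\sqrt T$, where $R_{\rm vdW}$ is the van der Waals length and $\lambda_{\rm th}$ the thermal wavelength. Wacker *et al.* used the same extrapolation in $^{39}$K [7]. They reported a much stronger drift, which they attributed to the finite range, and a flattening of the resonance at low temperature. They also proposed adding range corrections to the theory. Chapurin *et al.* later saw neither effect in dilute $^{39}$K, but observed a suppression at high density [8]. Agafonova, Lemeshko and Volosniev studied the drift numerically in an adiabatic model and showed that it depends on how the data are weighted [9].

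Analytic work has so far treated range and collision energy separately. First-order range corrections to threshold features are known [10,11]. At zero range, Wang recently obtained the expansion of the Efimov phase near the three-atom threshold, with the quadratic term and the leading logarithms in analytic form [12]. The closest result on the combined effect is Deltuva's numerical observation that trimer resonance energies correlate with $\kappa_u a_-$ [13].

Here we calculate the combined effect. The new results are the terms of order $r_e|a|mk_{\rm B}T/\hbar^2$ in the position and height of the line, and the relation for the drift that follows from them. We also obtain an analytic zero-range height coefficient and show that the $\sqrt T$ law cannot hold as $T\to0$. The calculation is an asymptotic expansion in the standard effective theory of short-range forces, and error terms are given by power counting.

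Section II sets up the theory. Sections III and IV determine the energy dependence of the three-body phase and of the break-up probability. Section V gives the line shape and checks it against published calculations. Section VI discusses the experiments, and Sec. VII concludes.

## II. Theory of Efimov resonances at finite range

The density of a dilute thermal gas decays as $dn/dt=-\alpha n^3$, with

$$\alpha=\frac{1}{2(k_{\rm B}T)^3}\int_0^\infty\alpha_kE^2e^{-E/k_{\rm B}T}dE,\qquad E=\frac{\hbar^2k^2}{m}.\tag{1}$$

We take $a<0$ and set $\hbar=m=|a|=1$ in the derivation. All equations are understood to first order in $\epsilon=r_e/(2|a|)$.

At energy $E=-\kappa^2$, the spectator function obeys the Skorniakov–Ter-Martirosian equation with the effective-range term [2,11],

$$(1+x-\epsilon x^2)F(q)=\frac2\pi\int_0^\infty dq'\,\frac{q'}{q}\ln\frac{q^2+q'^2+qq'+\kappa^2}{q^2+q'^2-qq'+\kappa^2}\,F(q'),\tag{2}$$

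where $x=\sqrt{3q^2/4+\kappa^2}$. For $E>0$, the choice $\kappa=-ik$ selects outgoing waves. As in Ref. [14], we put $q=(2\kappa/\sqrt3)\sinh\xi$. We also define

$$w=\frac{\kappa^2}{4},\qquad u=\sqrt w\,e^{\xi},\qquad\phi=\frac{\sqrt3}{2}qxF=2w\sinh(2\xi)\,F,$$

so that $x=u+w/u$. Equation (2) becomes

$$\left(1+\frac1x-\epsilon x\right)\phi(u)=\int_{\sqrt w}^\infty\frac{du'}{u'}\left[M\!\left(\frac u{u'}\right)-M\!\left(\frac{w}{uu'}\right)\right]\phi(u'),\tag{3}$$

$$M(y)=\frac\tau2\ln\frac{1+y+y^2}{1-y+y^2}=\tau\left(y-\tfrac23y^3+\dots\right),\qquad\tau=\frac{8}{\sqrt3\pi}.$$

The identity minus the convolution with $M$ multiplies $u^\nu$ by the even function

$$\Lambda(\nu)=1-\frac{8}{\sqrt3}\frac{\sin(\pi\nu/6)}{\nu\cos(\pi\nu/2)}.\tag{4}$$

Its only zeros with $|{\rm Re}\,\nu|<4$ are $\pm is_0$, where $s_0=1.00624$ [2], and $\Lambda(4)=0$. With $v=4\pi/(3\sqrt3)-1$, we have $\tau(1+v)=32/9$ and

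$$\begin{aligned}\Lambda(z)&=-v+O(z^2),&\Lambda(1+z)&=\frac\tau z+\frac73-\tau+O(z),\\ \Lambda(2+z)&=3+\frac{v-3}{4}z+O(z^2),\quad&\Lambda(3+z)&=-\frac{2\tau}{3z}+1+\frac{2\tau}9+O(z).\end{aligned}\tag{5}$$

At large $u$, Eq. (3) is solved by $u^\nu[1+\epsilon u/\Lambda(\nu+1)-u^{-1}/\Lambda(\nu-1)+\dots]$, provided that $\nu$ is a zero of

$$\Lambda_\epsilon(\nu)=\Lambda(\nu)+\frac{\epsilon}{\Lambda(\nu+1)}+\frac{\epsilon}{\Lambda(\nu-1)}.$$

The Efimov zeros move to $\pm i\sigma$, with

$$\sigma=s_0\left(1-\gamma\frac{r_e}{|a|}\right),\qquad\gamma=\frac{{\rm Re}[1/\Lambda(1+is_0)]}{s_0\,\partial_s\Lambda(is)|_{s_0}}=0.3507.\tag{6}$$

This is the running found in Ref. [11]. Omitting the terms $u^{\pm i\sigma+j}$ with $j\neq0$, we write

$$\phi\to A\sin(\sigma\ln u+\theta).\tag{7}$$

Integrals over such powers are defined by analytic continuation in the exponent.

The remaining physics at the range $r_0$ of the forces enters through a boundary condition. For $1/|a|,\,k\ll q\ll1/r_0$, the physical solution is proportional to $\sin[\sigma\ln(qr_0)+\theta_s-i\eta_-]$. The quantity $\theta_s-i\eta_-$ is a power series in $r_0/a$ and $(kr_0)^2$. At first order in the range it therefore depends on $a$ but not on energy. This is the usual next-to-leading-order theory [11].

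Let $\Theta$ be the phase in Eq. (7) minus $\sigma\ln(qr_0)+\theta_s$. For the outgoing solution $\Theta$ is complex, and $e^{-2{\rm Im}\Theta}$ is the modulus of the reflection amplitude called $s_{11}$ in Refs. [5,7]. Summing the reflections between short and long distances gives [5]

$$\alpha_k=\frac{72\sqrt3\pi^2\hbar}{mk^4}\,\frac{\sinh(2\eta_-)\sinh(2\,{\rm Im}\,\Theta)}{\sin^2({\rm Re}\,\Theta)+\sinh^2(\eta_-+{\rm Im}\,\Theta)}.\tag{8}$$

At zero energy, $\Theta$ is the sum of $\sigma\ln|a|$, a constant, and a term proportional to $1/a$. The constant follows from the zero-range relation $\kappa_u|a_-|=1.50763$ [14], because $\kappa_u$ has no first-order range correction [10]. The last term is fixed by $\Theta=0$ at $a=a_-$. Thus, equivalently to Ref. [11],

$$\Theta_0(a)=s_0\left[\ln\frac a{a_-}+D\left(\frac1{|a_-|}-\frac1{|a|}\right)-\frac{\gamma r_e}{|a|}\ln\frac a{a_-}\right],\qquad D=|a_-|-\frac{1.50763}{\kappa_u}.\tag{9}$$

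The length $D$ is of order $r_0$. It remains to find how $\theta$ depends on energy.

## III. Energy dependence of the three-body phase

We use the Mellin transform $\tilde g(\nu)=\int_0^\infty g(u)u^{-\nu}du/u$, continuing the parts $u<1$ and $u>1$ separately. Terms $u^n$ and $u^n\ln u$ at small $u$ give poles $-1/(\nu-n)$ and $-1/(\nu-n)^2$. A term $u^n$ at large $u$ gives $+1/(\nu-n)$. The transform of a pure power vanishes. This method was used for zero energy and zero range in Ref. [15].

We will twice need the following fact. Let $Y(s)$ be even, bounded and analytic near the real axis, and define

$$h_Y(\nu)=\int_0^\infty\frac{Y(s)\sin2\pi\nu}{\cos2\pi\nu+\cosh2\pi s}\,ds.\tag{10}$$

Then $h_Y$ is odd and analytic for $|{\rm Re}\,\nu|<1/2$, grows at most linearly, and satisfies

$$h_Y(\tfrac12+is)-h_Y(-\tfrac12+is)=Y(s).$$

To see the last property, write the kernel as $[\tan\pi(\nu-is)+\tan\pi(\nu+is)]/2$. Its poles give $\pm Y/2$ on the two edges of the strip, while the principal values are equal. The solution is unique, since an odd, periodic, entire function of polynomial growth vanishes.

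### A. Zero energy

In this section $\phi$ denotes the solution at $w=0$. It obeys $\mathcal H\phi=0$, where $\mathcal H=\Lambda(u\partial_u)+1/u-\epsilon u$. Equation (3) gives $\phi\to F_0u^2$ at small $u$, with $F_0=\tau\tilde\phi(1)$. Writing $g_j=g(\nu+j)$, the transformed equation is

$$\mathcal L\tilde\phi\equiv\Lambda_0\tilde\phi_0+\tilde\phi_1-\epsilon\tilde\phi_{-1}=0.\tag{11}$$

To first order in $\epsilon$ this is equivalent to

$$\tilde\phi(\nu+1)=-R(\nu)\tilde\phi(\nu),\qquad R(\nu)=\Lambda(\nu)+\frac{\epsilon}{\Lambda(\nu-1)}.\tag{12}$$

The function $\tilde\phi$ decays as ${\rm Im}\,\nu\to\pm\infty$. Its only poles with $|{\rm Re}\,\nu|<2$ are at $\pm i\sigma+j$, with $j=0,\pm1$. Since $\Lambda$ has a pole at $\nu=-1$, Eq. (12) gives

$$\tilde\phi(-1)=0,\qquad\tilde\phi(1)=v\tilde\phi(0),\qquad F_0=\tau v\tilde\phi(0).\tag{13}$$

We also need $\ell=\tilde\phi'(0)/\tilde\phi(0)$. By Eq. (12), the even function $\Lambda_\epsilon(\nu)\tilde\phi(\nu)\tilde\phi(-\nu)$ has period one. It decays at infinity, and its only poles in a period are simple ones at $\pm i\sigma$. It is therefore a multiple of $1/(\cosh2\pi\sigma-\cos2\pi\nu)$, and $\tilde\phi$ has no zeros for $|{\rm Re}\,\nu|\le1/2$.

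Consequently $\frac12\ln[\tilde\phi(\nu)/\tilde\phi(-\nu)]$ is analytic in this strip. By Eq. (12) it equals $h_Y$ with $Y=\ln|R(-\frac12+is)|$. Its derivative at the origin is

$$\ell=\pi\int_0^\infty\frac{\frac12\ln G(s)+\epsilon W(s)}{\cosh^2\pi s}\,ds,\tag{14}$$

where

$$G(s)=|\Lambda(\tfrac12+is)|^2,\qquad W(s)={\rm Re}\,\frac1{\Lambda(\frac12+is)\Lambda(\frac32+is)}.$$

### B. First order in the energy

Write the solution at fixed $u$ as $\phi+wf+\dots$. The region $u'\sim\sqrt w$ contributes to Eq. (3) only beyond order $w$, so

$$\mathcal Hf=\frac{\phi}{u^3}+\epsilon\frac\phi u-\frac{F_0}{u}.\tag{15}$$

The right side is finite as $u\to0$, and hence $f$ vanishes there. We must therefore solve $\mathcal L\tilde f=\tilde\phi_3+\epsilon\tilde\phi_1$ with $\tilde f$ regular at $\nu=0$. The regularity condition accounts for the pure power in Eq. (15).

The solution is

$$\tilde f(\nu)=\tilde\phi(\nu+2)+H(\nu)\tilde\phi(\nu),\qquad H(\nu)=h_{G+2\epsilon}(\nu)+\pi\tau v\cot\pi\nu.\tag{16}$$

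To verify it, note that $H_1-H_0=\Lambda_0\Lambda_1+2\epsilon$, which also continues $H$ beyond the strip. Equation (11) then gives

$$\mathcal L(H\tilde\phi)=(\Lambda_0\Lambda_1+2\epsilon)\tilde\phi_1+\epsilon\Lambda_0\Lambda_{-1}\tilde\phi_{-1}=-\Lambda_0\tilde\phi_2+2\epsilon\tilde\phi_1.$$

Here we used $\Lambda_1\tilde\phi_1=-\tilde\phi_2+\epsilon\tilde\phi_0$ and $\Lambda_{-1}\tilde\phi_{-1}=-\tilde\phi_0+O(\epsilon)$. Adding $\mathcal L\tilde\phi_2=\Lambda_0\tilde\phi_2+\tilde\phi_3-\epsilon\tilde\phi_1$ gives the required source. By Eq. (13), the cotangent cancels the pole $-F_0/\nu$ of $\tilde\phi(\nu+2)$, and there is no pole at $\nu=-1$.

The first term of Eq. (16) is regular at $\pm i\sigma$. The coefficients of $u^{\pm i\sigma}$ are thus multiplied by $1\pm wH(i\sigma)$. Since $H(i\sigma)$ is imaginary, $A$ is unchanged and only the phase moves. With $w=-k^2/4$,

$${\rm Re}\,\Theta=\Theta_0(a)+\beta\,(ka)^2+\dots,\tag{17}$$

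$$\beta=\frac14\left[\pi\tau v\coth\pi\sigma-\int_0^\infty\frac{G(s)\sinh2\pi\sigma}{\cosh2\pi\sigma+\cosh2\pi s}\,ds-\sigma\frac{r_e}{|a|}\right].\tag{18}$$

The range-dependent part of $\beta(ka)^2$ is proportional to $r_e|a|k^2$. The short-distance phase contains no positive power of $a$ and cannot change this term. Its coefficient is therefore universal.

## IV. Energy dependence of the break-up probability

### A. Small momenta

The imaginary part of $\Theta$ is determined by $F$ at $q\sim k$. We expand in $\kappa$ at fixed $\xi$, writing Eq. (3) as

$$\phi=-x\Lambda(\partial_\xi)\phi+\epsilon x^2\phi,\qquad x=\kappa\cosh\xi.$$

By the series for $M$, large values of $u'$ contribute only multiples of $\sinh\xi,\sinh3\xi,\dots$ to $\Lambda(\partial_\xi)\phi$.

The leading term of $\phi$ is proportional to $\sinh2\xi$. Since $\Lambda(2)=3$, the next one is $-3x\sinh2\xi=-\frac32\kappa(\sinh\xi+\sinh3\xi)$. These exponents lie on poles of $\Lambda$. By Eq. (5), $\Lambda(\partial_\xi)$ maps $\sinh\xi$ to $\tau\xi\cosh\xi$ and $\sinh3\xi$ to $-\frac23\tau\xi\cosh3\xi$, up to multiples of $\sinh\xi$ and $\sinh3\xi$. One more iteration gives

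$$\frac F{F_0}=1-3x+w\left[\tau\xi\,\frac{3+\cosh2\xi-2\cosh4\xi}{\sinh2\xi}+c_2+c_4\cosh2\xi\right]+\dots.\tag{19}$$

The term $\epsilon x^2\phi$ affects only the constants $c_2$ and $c_4$.

We find $c_2$ from the poles of $\tilde\phi+w\tilde f$ at $\nu=2+z$. Equations (5), (12) and (13) give

$$\tilde\phi(2+z)=R(1+z)R(z)\tilde\phi(z)=-\frac{F_0}z\left[1+z\left(\ell+\frac7{3\tau}-1\right)+O(z^2)\right].$$

The explicit $\epsilon$ terms cancel here because $\Lambda(1+z)/\Lambda(z-1)\to-1$. Up to $O(z)$, we also have

$$\frac{\tilde\phi(4+z)}{\tilde\phi(2+z)}=\Lambda(2+z)\Lambda(3+z)+\frac\epsilon3,$$

$$H(2+z)=\frac{\tau v}z+\Lambda(1+z)[\Lambda(z)+\Lambda(2+z)]+4\epsilon.$$

Their sum is

$$\frac{\tilde f(2+z)}{\tilde\phi(2+z)}=\frac\tau z+\left(\frac73-\frac{13\tau}{12}\right)(3-v)+3+\frac{2\tau}3+\frac{13\epsilon}3+O(z).$$

The solution therefore contains the term $F_0u^2[1+w(\tau\ln u+c)]$, with

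$$c=\frac{437}{27}-\frac{7v}3-\frac{14\tau}3+\tau\ell+\frac{13\epsilon}3.\tag{20}$$

The corresponding term from Eq. (19) is $F_0u^2[1+w(\tau\xi+c_2)]$. The coefficients of $\ln u$ agree, as they must, and

$$c_2=c+\tfrac12\tau\ln w.\tag{21}$$

### B. Outgoing flux

For $E>0$, three free atoms have momenta $q_i=(2k/\sqrt3)\sin\vartheta_i$, so $\xi_i=i\vartheta_i$. The relative momenta of the pairs are $p_i=k\cos\vartheta_i$, and $x_i=-ip_i$. The break-up amplitude is proportional to $\bar F=\frac13\sum_iF(q_i)$. Energy conservation gives $\sum_i\cos2\vartheta_i=0$, so $c_4$ drops out.

Two phase-space averages are needed. A single angle has weight $(4/\pi)\sin^22\vartheta$ on $[0,\pi/2]$, which gives

$$\left\langle\vartheta\,\frac{3+\cos2\vartheta-2\cos4\vartheta}{\sin2\vartheta}\right\rangle=\frac4\pi\int_0^{\pi/2}\vartheta\left(4\sin2\vartheta+\tfrac12\sin4\vartheta-\sin6\vartheta\right)d\vartheta=\frac{41}{12}.$$

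By homogeneity, $\langle p_1p_2\rangle/k^2$ can be computed with Gaussian momenta. The vectors $\mathbf p_1$ and $\mathbf p_2$ then have correlation $-1/2$. For unit variance per component, $\langle k^2\rangle=6$, $\langle p_i^2\rangle=3$, and

$$\langle p_1p_2\rangle=\frac8\pi\,{}_2F_1\!\left(-\tfrac12,-\tfrac12;\tfrac32;\tfrac14\right)=1+\frac{3\sqrt3}{\pi}.$$

Hence $\langle(\sum_ip_i)^2\rangle=(5/2+9\tau/8)k^2$.

The first-order term of $\bar F/F_0$ is $i\sum_ip_i$. It is imaginary and enters $|\bar F|^2$ only through its square. Equations (19)–(21) thus give

$$\frac{\langle|\bar F|^2\rangle}{F_0^2}=1+k^2\left(b-\frac\tau2\ln k\right)+\dots,\tag{22}$$

$$b=-\frac{151}{27}+\frac{7\tau}4+\frac{7v}6-\frac\tau2(\ell-\ln2)-\frac{13}{12}\frac{r_e}{|a|}.\tag{23}$$

To convert this into ${\rm Im}\,\Theta$, we use Green's identity. For two functions $\phi^{(1)}$ and $\phi^{(2)}$ with asymptotic form (7),

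$$\int\left(\phi^{(1)}\mathcal H\phi^{(2)}-\phi^{(2)}\mathcal H\phi^{(1)}\right)\frac{du}u=JA^{(1)}A^{(2)}\sin(\theta^{(2)}-\theta^{(1)}).\tag{24}$$

The constant $J$ is a boundary term at large momentum. It is dimensionless and built from non-negative powers of $r_e$, $1/a$ and $\kappa^2$. To first order in $r_e$, it is therefore the same at every energy.

We fix $J$ at zero energy with the function $g$ defined by $\tilde g=\pi\cot(\pi\nu)\tilde\phi$. It satisfies Eq. (11) and tends to $-\tilde\phi(0)$ as $u\to0$, so $\mathcal Hg=-\tilde\phi(0)/u$. At large $u$ it behaves as $-\pi\coth(\pi\sigma)A\cos(\sigma\ln u+\theta)$. Inserting $\phi$ and $g$ in Eq. (24), and using Eq. (13), we obtain

$$JA^2=\frac{\tilde\phi(0)\tilde\phi(1)}{\pi\coth\pi\sigma}=\frac{F_0^2}{\pi\tau^2v\coth\pi\sigma}.$$

Next let $\mathcal SF$ be the left side minus the right side of Eq. (2). The bilinear form in Eq. (24) is $(3\sqrt3/8)\int q^2F^{(1)}\mathcal SF^{(2)}dq$. For $E>0$, the diagonal and exchange parts of $\mathcal S$ acquire imaginary parts on the energy shell. Their contribution to $\int q^2F^*\mathcal SF\,dq$ is

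$$-\frac{i\pi k^4}{6\sqrt3}\left\langle F^*(q_1)[F(q_1)+2F(q_2)]\right\rangle=-\frac{i\pi k^4}{2\sqrt3}\langle|\bar F|^2\rangle.$$

Green's identity for the outgoing solution and its complex conjugate then gives $J|A|^2\sinh(2\,{\rm Im}\,\Theta)=(3\pi/8)k^4\langle|\bar F|^2\rangle$. In physical units,

$$\sinh(2\,{\rm Im}\,\Theta)=8v\coth(\pi\sigma)\,(ka)^4\left\{1+(ka)^2\left[b-\frac\tau2\ln(k|a|)\right]+\dots\right\}.\tag{25}$$

The terms omitted in Eqs. (17) and (22) are of fourth order, up to logarithms. A term $\kappa^3$ in $\theta$ would give ${\rm Im}\,\Theta\propto k^3$, which Eq. (25) excludes. In $\bar F$, the logarithm in $c_2$ factors out through third order, and $c_4$ generates no third-order term because $\Lambda(4)=0$. The remaining third-order terms are imaginary and do not enter $|\bar F|^2$ at that order.

## V. Efimov resonance line shape

### A. Closed form

We insert Eqs. (17) and (25) in Eq. (8), and define

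$$t=\frac{mk_{\rm B}Ta^2}{\hbar^2}=\frac{2\pi a^2}{\lambda_{\rm th}^2}.$$

The thermal average (1) replaces $(ka)^2$ by $3t$. It replaces $(ka)^2\ln(ka)^2$ by $3t(\ln t+11/6-\gamma_{\rm E})$, where $\gamma_{\rm E}$ is Euler's constant. The result is

$$\boxed{\alpha=192\pi^2(4\pi-3\sqrt3)\coth(\pi\sigma)\,\frac{\hbar a^4}m\,\frac{N(t)\sinh2\eta_-}{\sin^2[\Theta_0(a)+3\beta t]+\sinh^2\eta_-}}\tag{26}$$

$$N(t)=1+3t\left[b-\frac\tau4\left(\ln t+\frac{11}6-\gamma_{\rm E}\right)\right].$$

Here $\sigma$, $\Theta_0$, $\beta$ and $b$ are given by Eqs. (6), (9), (18) and (23). The formula requires $t\ll\min(1,\eta_-)$. It omits terms of second order in $r_0/a$ and, up to logarithms, of second order in $t$. If $\eta_-\lesssim t\ll1$, Eqs. (17) and (25) still hold, but the integral (1) should be kept.

### B. Values of the coefficients

The integrands in Eqs. (14) and (18) are analytic near the real axis and decay exponentially. The trapezoidal rule with step $1/4$ is accurate to a few times $10^{-4}$ and can be carried out by hand from Table I.

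**Table I.** Values of the elementary functions $G$ and $W$. The next two values of $G$ are 0.761 and 0.823. Both functions tend to 1.

| $s$ | 0 | 0.25 | 0.5 | 0.75 | 1 | 1.25 | 1.5 | 1.75 | 2 |
|---|---|---|---|---|---|---|---|---|---|
| $G$ | 5.6701 | 4.1378 | 1.9982 | 0.8799 | 0.4868 | 0.4262 | 0.4908 | 0.5884 | 0.6824 |
| $W$ | −0.103 | −0.132 | −0.219 | −0.302 | −0.109 | 0.402 | 0.770 | 0.933 | 0.997 |

At $\sigma=s_0$, the first term in the bracket of Eq. (18) is 6.5749, and its derivative with respect to $\sigma$ is $-0.1484$. The integral is 2.4824, with derivative 0.7178. Equation (14) gives $\ell=0.697-0.135\epsilon$. Therefore

$$\beta=\beta_0+\beta_1\frac{r_e}{|a|}=1.0231-0.1752\frac{r_e}{|a|},\qquad b=-1.368-1.034\frac{r_e}{|a|}.\tag{27}$$

### C. Comparison with earlier calculations

At $r_e=D=T=0$, Eq. (26) reduces to the known threshold formula with prefactor $3\times4672$ [12,15]. At zero range, the slope $s_0/\beta_0=0.9835$ and the coefficient of the logarithm in Eq. (25) agree with the analytic results of Ref. [12].

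That work also fitted the coefficient $c_{6L}=-19.58206$ of the sixth-order single logarithm to numerical trimer spectra. Its expansion variable is $\arctan(\kappa|a|)$, and its fourth-order logarithm has coefficient $c_{4L}=-7.24984$. Continuing that expansion to $\kappa=-ik$ gives $b=4/3-c_{6L}/c_{4L}=-1.3677$. This is an independent check of Eq. (23) at $r_e=0$.

The range terms can be tested on the trimer energy, which follows from $\Theta=0$ when $\eta_-=0$. Equations (9) and (17) give the threshold slope

$$\frac{d(\kappa a)^2}{d\ln|a|}=\frac{s_0}{\beta_0}\left[1+\frac{D-0.179\,r_e}{|a_-|}\right].\tag{28}$$

The two lowest trimers of the separable potential in Ref. [13] have $(\kappa_u|a_-|,\,r_e/|a_-|)=(2.0629,\,0.372)$ and $(1.5642,\,0.0187)$. Equation (28) predicts that their slopes exceed the universal one by 20% and 3.3%. The linear coefficients fitted in Ref. [13] exceed their universal limit by 18% and 3.5%. This comparison is approximate, because those fits cover a finite interval of $a$.

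## VI. Consequences for finite-temperature measurements

### A. Absence of a square-root law

The form of Eq. (19) does not require $|a|\gg r_0$. For any short-range interaction, the pair amplitude has an effective-range expansion, and higher partial waves begin at fourth order in the momenta. Short distances contribute polynomials in $q^2$ and $\kappa^2$, as in the usual low-momentum expansion of three-boson amplitudes [16]. Through second order, these ingredients change only $F_0$, $c_4$ and the constant $c$.

By time reversal, the rate into each deep dimer is proportional to $\langle|\bar F|^2\rangle$ for the corresponding break-up process. Equation (22) then shows that, at fixed $a<0$ with $0<\alpha(0)<\infty$,

$$\frac{\alpha(T)}{\alpha(0)}=1-\frac{2\sqrt3}\pi\,t\ln t+O(t).\tag{29}$$

Now consider a least-squares fit on a fixed set of finite scattering lengths, with weights that are fixed or depend smoothly on the data. Both the data and the zero-range model obey Eq. (29). If the minimum at $T=0$ is nondegenerate, the implicit function theorem gives

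$$a_-^{\rm fit}(T)-a_-^{\rm fit}(0)=O(T\ln T).$$

The choice of weights can produce an offset [9], but not a term linear in $R_{\rm vdW}/\lambda_{\rm th}$. The straight lines in Refs. [6,7,9] may approximate an intermediate range of temperatures. They are not the limiting law as $T\to0$.

### B. Efimov resonance position

For a definite measure of the drift, let $a_-^{\rm fit}$ be the zero-range parameter that reproduces the line center $a_c$. The center is where the sine in Eq. (26) vanishes. It coincides with the maximum of $\alpha/a^4$ up to terms of order $\eta_-^2$, so this definition describes fits to the core of a narrow line.

By Eq. (9), $d\Theta_0/d\ln|a|=s_0[1+(D-\gamma r_e)/|a_-|]$ at $a_-$. The true line and the zero-range model therefore give

$$\ln\frac{a_c}{a_-}=-\frac{3\beta t}{s_0}\left[1-\frac{D-\gamma r_e}{|a_-|}\right],\qquad\ln\frac{a_c}{a_-^{\rm fit}}=-\frac{3\beta_0t}{s_0},$$

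where $t$ is evaluated at $a_-$. Subtracting them, we find

$$\boxed{|a_-^{\rm fit}|-|a_-|=\frac{3t}{s_0}\left[\beta_0(D-\gamma r_e)-\beta_1r_e\right]=t\,(3.050\,D-0.547\,r_e).}\tag{30}$$

The drift is linear in $T$ and is fixed by zero-temperature properties. Conversely, a measurement of the drift determines $D$, and hence the binding energy of the trimer at unitarity.

Equation (30) also answers, at low temperature, a question about excited resonances raised in Ref. [6]. By Eq. (9), $D$ increases by $\pi\gamma r_e/s_0=1.095\,r_e$ from one trimer to the next [11]. At equal $t$, the absolute drift thus grows by $3.34\,r_et$ per level, while $|a_-|$ grows by a factor of about 22.7.

### C. Cesium and potassium

The following numbers are estimates from published parameters, not new fits to the data.

For a broad Feshbach resonance, van der Waals models give $|a_-|=9.73R_{\rm vdW}$ and $\kappa_uR_{\rm vdW}=0.226$ [17], with $r_e=2.79R_{\rm vdW}$ [11]. Equation (30) then predicts a drift of $7.8R_{\rm vdW}\,t$. Since $D/|a_-|\approx0.3$, corrections of some tens of percent are expected.

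For Cs, the predicted drift is $8a_0$ at 15 nK and $16a_0$ at 29 nK, where $a_0$ is the Bohr radius. The empirical line of Ref. [6] rises by $6a_0$ between these temperatures, close to the predicted $8a_0$. However, that line assigns a shift of $15a_0$ to the 15 nK measurement. Replacing it by $8a_0$ moves the extrapolated value from $-943(2)a_0$ to about $-950a_0$. The measured Efimov period in Cs, $21.0(1.3)$ [6], suggests a smaller $D$. That would reduce the predicted drift and move the extrapolated value further.

For $^{39}$K we use $a_-=-908a_0$ [8], so that $t=T/(5.4\,\mu{\rm K})$. We estimate $r_e\approx2.79R_{\rm vdW}-2R^*\approx134a_0$, where $R^*=23a_0$ is the intrinsic length of the Feshbach resonance [7]. Between 44 and 304 nK, $t$ changes by 0.048. Over this interval, the slopes reported in Ref. [7] correspond to a drift of $150a_0$ to $190a_0$.

Equation (30) gives only about $25a_0$ for $D=3R_{\rm vdW}$. The nearly universal ratios measured on this Feshbach resonance [18] suggest that $D$ is smaller still. The reported drift would require $D>1000a_0$, whereas $D<|a_-|$ by definition. It therefore cannot be a first-order range correction to the line center.

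### D. Suppression of the Efimov resonance

In Eq. (26), temperature shifts the phase and multiplies the rate by the smooth factor $N$. The contrast of the resonant factor remains $\coth^2\eta_-$, with or without range corrections. For $^{39}$K at 44 nK, $N$ differs from one by less than 1%. The leading omitted effect is the break-up width, with $\langle{\rm Im}\,\Theta\rangle\approx68t^2$. For $\eta_-=0.25$ it lowers the peak by about 4%.

Three-body physics at this order thus does not flatten the resonance. This supports the density dependence found in Ref. [8]. For the coldest sample of Ref. [7], Eq. (26) gives $\alpha n^2\approx3\times10^3\,{\rm s}^{-1}$ on resonance, well above all the angular trap frequencies. A loss of thermal equilibrium is a plausible cause, but we have not modeled it.

## VII. Conclusion

We have solved the three-boson problem near threshold to first order in both the energy and the effective range. The resulting line shape, Eq. (26), needs no tabulated scattering function. It yields a universal relation, Eq. (30), between the temperature drift of the fitted three-body parameter, the effective range, and the trimer energy at unitarity. Line positions measured at low temperature should be extrapolated linearly in $T$ rather than in $\sqrt T$.

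The closed form is limited to $t\ll\min(1,\eta_-)$ and to first order in the range. Describing the warmer Cs samples will require the range correction at all values of $k|a|$. At second order in the range, the energy dependence of the short-distance phase introduces a further parameter.
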